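# A conservation law and the Pythagorean theorem for L-divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal and Wong proved that the L-divergence $T$ of an exponentially concave function obeys a generalized Pythagorean theorem: the angle between a primal and a dual geodesic determines the sign of $T(q\mid p)+T(r\mid q)-T(r\mid p)$. We give a short proof directly from the definitions. It needs no Legendre transformation, no dual coordinates and no solution of the geodesic equations. We show that a Wronskian attached to the two geodesics is constant, and then integrate. This expresses the Pythagorean difference exactly, as the inner product of the initial velocities times a positive integral.

**Keywords.** Exponential concavity, L-divergence, information geometry, generalized Pythagorean theorem, Liouville equation.

## 1. Introduction

**Definition 1.1** (L-divergence). Let $\Delta_n=\{x\in(0,1)^n:\sum_i x_i=1\}$, where $n\ge 2$. A function $\varphi:\Delta_n\to\mathbb R$ is called exponentially concave when $\Phi=e^\varphi$ is concave. If $\varphi$ is also differentiable, with Euclidean gradient $D\varphi$, its L-divergence is
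$$
T(x\mid y)=\log\bigl(1+D\varphi(y)\cdot(x-y)\bigr)-\varphi(x)+\varphi(y),\qquad x,y\in\Delta_n. \tag{1.1}
$$

Our standing hypotheses are those of Pal and Wong [7]: $\varphi$ is smooth, and the Hessian of $\Phi$ along the simplex is negative definite at every point. By strict concavity, $T(x\mid y)\ge0$, with equality exactly when $x=y$.

L-divergence arose in stochastic portfolio theory [6]. Through Eguchi's construction [1], it equips $\Delta_n$ with a Riemannian inner product $\langle\cdot,\cdot\rangle$ and with two families of curves, the primal and the dual geodesics. The definitions are recalled in Section 2.1.

### 1.1. Our contributions

For three points of the simplex, put
$$
\delta(p,q,r)=T(q\mid p)+T(r\mid q)-T(r\mid p).
$$
When is $\delta$ positive? In finance, this asks whether it pays to rebalance a portfolio at $q$ while the market moves from $p$ through $q$ to $r$. The main theorem of Pal and Wong [7, Theorem 1.2] answers the question in terms of an angle. We prove it in the following quantitative form.

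**Theorem 1.2** (Generalized Pythagorean theorem). *Let $p,q,r\in\Delta_n$. Let $\gamma:[0,1]\to\Delta_n$ be a primal geodesic from $q$ to $r$, and let $\sigma:[0,1]\to\Delta_n$ be a dual geodesic from $q$ to $p$. Then*
$$
\delta(p,q,r)=\langle\dot\gamma(0),\dot\sigma(0)\rangle\int_0^1\!\!\int_0^1 e^{-2T(\gamma(s)\mid\sigma(t))}\,ds\,dt. \tag{1.2}
$$
*In particular, if $p\ne q$ and $r\ne q$, then $\delta(p,q,r)$ is positive, zero or negative according as the Riemannian angle between $\gamma$ and $\sigma$ at $q$ is acute, right or obtuse.*

The proof has two steps. First, the geodesic equations imply that $F(s,t)=e^{T(\gamma(s)\mid\sigma(t))}$ satisfies $F_{ss}=\lambda(s)F$ and $F_{tt}=\mu(t)F$, for functions $\lambda,\mu$ that we never need to compute. Second, these equations force $F_sF_t-FF_{st}$ to be constant, and (1.2) follows by integration.

The statement in [7] takes the two geodesics as given. The primal one always exists, but the dual one may not, a point noted in [9]. Section 4, which the proof of Theorem 1.2 does not use, settles existence and covers the remaining triples.

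### 1.2. Related literature

The proof in [7] develops a transport duality and computes the metric, its inverse and both connections. It then solves the geodesic equations and matches the solutions with gradient flows.

The simplest direct proof we know is due to Wong [9, Theorem 16], and it is the one cited in the later papers [8, 11]. It constructs dual coordinates by a generalized Legendre transformation and computes the connections to show that geodesics are reparameterized segments. It then compares a self-dual expression for $T$ with a formula for the metric in mixed primal and dual coordinates. None of these steps is needed here.

A third route passes through affine differential geometry. Kurose [3] proved a Pythagorean relation for his geometric divergence on simply connected statistical manifolds of constant curvature. Wong and Yang [10] identified that divergence with $e^T-1$ by means of an explicit affine immersion. Our maps $a$ and $b$ are essentially their immersion and its conormal, and Lemma 3.1 is a familiar fact of centroaffine geometry [5]. We obtain it by a dimension count, without curvature or the theory of immersions.

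Building solutions of Liouville's equation [4] from two linear second-order equations is a classical device. The link between four-point differences and mixed derivatives is also familiar from optimal transport [2]. Our contribution is to observe that $T$ solves Liouville's equation along a primal and a dual geodesic, so that the theorem can be proved without finding the geodesics. We have not found (1.2) in the literature. The closest result is a fourth-order Taylor expansion of $\delta$ along short geodesics in [10].

### 1.3. Outline of the paper

Section 2 recalls the geometry and writes $e^T$ as a dot product. Section 3 proves Theorem 1.2. Section 4 discusses existence of geodesics and arbitrary triples, with two proofs deferred to the Appendix.

## 2. The geometric structure

### 2.1. Preliminaries

We use $(x_1,\dots,x_{n-1})$ as coordinates on $\Delta_n$. The symbols $\partial_i$ and $\partial_i'$ denote partial derivatives in the first and second arguments of $T$, and the indices $i,j,k$ run from $1$ to $n-1$.

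**Definition 2.1** (Metric and geodesics). With all derivatives evaluated on the diagonal, set
$$
g_{ij}=-\partial_i\partial_j'T,\qquad
\Gamma_{ijk}=-\partial_i\partial_j\partial_k'T,\qquad
\Gamma^*_{ijk}=-\partial_k\partial_i'\partial_j'T.
$$
The inner product is $\langle u,v\rangle=\sum_{i,j}g_{ij}u_iv_j$. A smooth curve $\gamma$ is a primal geodesic if
$$
\sum_i g_{ik}(\gamma)\,\ddot\gamma_i+\sum_{i,j}\Gamma_{ijk}(\gamma)\,\dot\gamma_i\dot\gamma_j=0\quad\text{for all }k. \tag{2.1}
$$
It is a dual geodesic if the same holds with $\Gamma^*$ in place of $\Gamma$.

This is the structure of [7, Definition 4.1], with the index in the geodesic equation lowered. As for any divergence, it does not depend on the coordinates [1].

### 2.2. Factorization of the divergence

Let $e^{(1)},\dots,e^{(n)}$ be the standard basis of $\mathbb R^n$. Define $a,b:\Delta_n\to\mathbb R^n$ by
$$
a(x)=\frac{x}{\Phi(x)},\qquad b(y)=\Bigl(\Phi(y)+D\Phi(y)\cdot(e^{(\ell)}-y)\Bigr)_{1\le\ell\le n}.
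$$
Since the entries of $x$ sum to one, exponentiating (1.1) gives
$$
e^{T(x\mid y)}=\frac{\Phi(y)+D\Phi(y)\cdot(x-y)}{\Phi(x)}=a(x)\cdot b(y). \tag{2.2}
$$

On the diagonal $T$ attains its minimum value $0$, so its first derivatives vanish there. Hence $e^T=1+T+O(|x-y|^4)$ locally, and $e^T$ and $1+T$ have the same derivatives up to order three on the diagonal. Differentiating (2.2), we therefore have at every point
$$
a\cdot b=1,\qquad \partial_ia\cdot b=a\cdot\partial_ib=0,\qquad \partial_ia\cdot\partial_jb=-g_{ij}, \tag{2.3}
$$
$$
\partial_i\partial_ja\cdot\partial_kb=-\Gamma_{ijk},\qquad \partial_ka\cdot\partial_i\partial_jb=-\Gamma^*_{ijk}. \tag{2.4}
$$
The middle expression in (2.2) gives $g_{ij}=-\partial_i\partial_j\Phi/\Phi$, so $g$ is symmetric and positive definite.

## 3. Geodesics and the Pythagorean theorem

### 3.1. The geodesic equations

**Lemma 3.1** (Radial acceleration). *A smooth curve $\gamma$ is a primal geodesic if and only if $A=a\circ\gamma$ satisfies $\ddot A=\lambda A$ for some scalar function $\lambda$. A smooth curve $\sigma$ is a dual geodesic if and only if $B=b\circ\sigma$ satisfies $\ddot B=\mu B$ for some scalar function $\mu$.*

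*Proof.* By the chain rule,
$$
\ddot A=\sum_i\ddot\gamma_i\,\partial_ia+\sum_{i,j}\dot\gamma_i\dot\gamma_j\,\partial_i\partial_ja .
$$
By (2.3) and (2.4), the left side of (2.1) equals $-\ddot A\cdot\partial_kb(\gamma)$. Thus $\gamma$ is a primal geodesic exactly when $\ddot A$ is orthogonal to all the vectors $\partial_kb(\gamma)$.

These $n-1$ vectors are linearly independent, because the matrix $(\partial_ia\cdot\partial_kb)=-g$ is invertible. Their orthogonal complement in $\mathbb R^n$ is therefore a line. By (2.3), this line contains the nonzero vector $A$, which proves the first assertion. Exchanging $a$ with $b$ and $\Gamma$ with $\Gamma^*$ proves the second. $\square$

### 3.2. The conservation law

*Proof of Theorem 1.2.* Put
$$
F(s,t)=e^{T(\gamma(s)\mid\sigma(t))}=A(s)\cdot B(t),\qquad W=F_sF_t-FF_{st}.
$$
Lemma 3.1 gives $F_{ss}=\lambda(s)F$ and $F_{tt}=\mu(t)F$. Consequently
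$$
W_s=F_{ss}F_t-FF_{sst}=0,\qquad W_t=F_sF_{tt}-FF_{stt}=0.
$$
So $W$ is constant. Since $\gamma(0)=\sigma(0)$, (2.3) shows that its value at $(0,0)$ is $\langle\dot\gamma(0),\dot\sigma(0)\rangle$. As $-(\log F)_{st}=W/F^2$, we obtain Liouville's equation
$$
-\frac{\partial^2}{\partial s\,\partial t}\,T(\gamma(s)\mid\sigma(t))=\langle\dot\gamma(0),\dot\sigma(0)\rangle\,e^{-2T(\gamma(s)\mid\sigma(t))}.
$$
The integral of the left side over $[0,1]^2$ is
$$
T(q\mid p)+T(r\mid q)-T(r\mid p)-T(q\mid q)=\delta(p,q,r),
$$
which proves (1.2).

If $p\neq q$ and $r\ne q$, the geodesics are nonconstant, so their initial velocities are nonzero and the angle is defined. The integral in (1.2) is positive, so $\delta$ has the sign of the cosine of this angle. $\square$

**Remark 3.2** (Size of the difference). Since $T\ge0$, formula (1.2) also gives $|\delta(p,q,r)|\le|\langle\dot\gamma(0),\dot\sigma(0)\rangle|$.

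**Remark 3.3** (Other domains). The same proof works on any open convex subset of $\mathbb R^d$, with
$$
a(x)=\frac{(1,x)}{\Phi(x)},\qquad b(y)=\bigl(\Phi(y)-D\Phi(y)\cdot y,\ D\Phi(y)\bigr)
$$
in $\mathbb R^{d+1}$. For $\alpha>0$, the $L^{(\alpha)}$-divergence $T^{(\alpha)}$ of [9] is $1/\alpha$ times the L-divergence of $\alpha\varphi$. This scaling divides the metric by $\alpha$ and preserves the geodesics. Hence (1.2) holds for $T^{(\alpha)}$, with integrand $e^{-2\alpha T^{(\alpha)}}$.

## 4. Existence of geodesics and arbitrary triples

The two propositions below are essentially known [7, 9]. We include them, with proofs in the Appendix, so that every triple considered in [7] is accounted for.

### 4.1. Existence and uniqueness

Let $\mathbf 1=(1,\dots,1)$ and $m(y)=\mathbf 1\cdot b(y)$. Taking $x=\mathbf 1/n$ in (2.2) shows that $m>0$. Put
$$
y^*=b(y)/m(y),\qquad \Delta_n^*=\{y^*:y\in\Delta_n\}.
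$$
In the terminology of [7], $y^*$ is the dual Euclidean coordinate of $y$.

**Proposition 4.1** (Joining two points). *The map $y\mapsto y^*$ is a diffeomorphism onto an open subset of the hyperplane $\{z:\mathbf 1\cdot z=1\}$. For geodesics parameterized by $[0,1]$, the following hold.*

*(i) There is exactly one primal geodesic from $q$ to $r$. It is an increasing reparameterization of the segment $[q,r]$.*

*(ii) A dual geodesic $\sigma$ from $q$ to $p$ exists if and only if $[q^*,p^*]\subset\Delta_n^*$. It is then unique, and $t\mapsto\sigma(t)^*$ is an increasing reparameterization of that segment.*

**Example 4.2** (A missing dual geodesic). On $\Delta_3$, take the affine coordinates $\zeta(x)=(1+x_1,\ x_2-x_3)$ and the function $\Phi=4-|\zeta|^2$, which satisfies our hypotheses. Here
$$
x\cdot b(y)=4+|\zeta(y)|^2-2\zeta(y)\cdot\zeta(x).
$$
Comparing coefficients of $1,\zeta_1(x),\zeta_2(x)$ shows that $4+|\zeta(y)|^2$ and $\zeta_1(y)$ are linear functions of $b(y)$. Hence so is
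$$
L=4+|\zeta|^2-5\zeta_1=(\zeta_1-1)(\zeta_1-4)+\zeta_2^2.
$$
At $q=(0.1,0.85,0.05)$ and $p=(0.1,0.05,0.85)$ we have $L=0.35$. By Proposition 4.1, $L$ would stay positive along a dual geodesic joining them. But every path from $q$ to $p$ crosses $\{\zeta_2=0\}$, where $L<0$ because $1<\zeta_1<2$.

### 4.2. Arbitrary triples

Because $\Delta_n^*$ is open, a dual geodesic can always leave $q$ along the segment from $q^*$ toward $p^*$, even if it cannot reach $p$. The sign rule remains true for this direction. We write $\operatorname{grad}$ for the Riemannian gradient.

**Proposition 4.3** (Gradient form). *For any $p,q,r\in\Delta_n$, let*
$$
u=-\operatorname{grad}T(r\mid\cdot)(q),\qquad v=-\operatorname{grad}T(\cdot\mid p)(q).
$$
*Then $u$ is a positive multiple of $r-q$, and the differential of $y\mapsto y^*$ sends $v$ to a positive multiple of $p^*-q^*$. Moreover,*
$$
\langle u,v\rangle=1-e^{-\delta(p,q,r)}. \tag{4.1}
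$$
*In particular, $\delta(p,q,r)$ and $\langle u,v\rangle$ have the same sign.*

Identity (4.1) is the one reached, in different notation, in [7, Section 5.3].

## Appendix A. Technical proofs

We write $\partial_w$ for the derivative along a tangent vector $w$.

*Proof of Proposition 4.1.* Suppose $p^*=q^*$, so that $b(p)=\kappa b(q)$ for some $\kappa>0$. By (2.2), $T(q\mid p)=\log\kappa=-T(p\mid q)$. Both divergences are nonnegative, so they vanish and $p=q$.

Next, suppose the differential of $y\mapsto y^*$ annihilates $w$. Then $\partial_wb$ is a multiple of $b$, and (2.3) gives $\langle w,w\rangle=-\partial_wa\cdot\partial_wb=0$, so $w=0$. The first assertion now follows from the inverse function theorem.

Consider a curve $C=\rho z$ in $\mathbb R^n$, with $\rho>0$ and $\mathbf 1\cdot z=1$. We have
$$
\ddot C=\ddot\rho\,z+\frac1\rho\,\frac{d}{dt}\bigl(\rho^2\dot z\bigr).
$$
The entries of the last term sum to zero. Hence $\ddot C$ is a multiple of $C$ at all times if and only if $\rho^2\dot z$ is constant.

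Apply this to $A$, where $(\rho,z)=(1/\Phi(\gamma),\gamma)$, and to $B$, where $(\rho,z)=(m(\sigma),\sigma^*)$. In each case $\rho=R(z)$ for a smooth positive function $R$, defined on $\Delta_n$ or on $\Delta_n^*$ respectively. By Lemma 3.1, the geodesics are exactly the curves for which $R(z)^2\dot z$ is constant.

Such a curve is constant if its endpoints $z_0,z_1$ agree. Otherwise it must be $z(t)=z_0+h(t)(z_1-z_0)$, with $h$ increasing and
$$
\int_0^{h(t)}R\bigl(z_0+\tau(z_1-z_0)\bigr)^2\,d\tau=t\int_0^1R\bigl(z_0+\tau(z_1-z_0)\bigr)^2\,d\tau .
$$
In particular, $[z_0,z_1]$ must lie in the domain of $R$. Conversely, when it does, this equation defines a unique smooth increasing $h$, and the resulting curve is a geodesic. This proves (ii), and also (i) because $\Delta_n$ is convex. $\square$

*Proof of Proposition 4.3.* We claim that, with the right sides evaluated at $q$,
$$
e^{-T(r\mid q)}a(r)=a+\partial_ua,\qquad e^{-T(q\mid p)}b(p)=b+\partial_vb. \tag{A.1}
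$$
By (2.3), the vectors $b,\partial_1b,\dots,\partial_{n-1}b$ at $q$ form a basis of $\mathbb R^n$. Both sides of the first identity have dot product $1$ with $b$. Their dot products with $\partial_kb$ are $\partial_k'T(r\mid q)$ and $-\sum_ig_{ik}u_i$, which agree by the definition of $u$. This proves the first identity, and the second follows by exchanging $a$ and $b$.

Taking the dot product of the two identities in (A.1) gives $e^{-\delta}=1-\langle u,v\rangle$, which is (4.1).

Finally, let $N(z)=z/(\mathbf 1\cdot z)$, so that $N(a(x))=x$ and $N(b(y))=y^*$. For vectors $z,z'$ whose entries have positive sums,
$$
dN_z(z')=\frac{\mathbf 1\cdot z'}{\mathbf 1\cdot z}\bigl(N(z')-N(z)\bigr),
$$
and in particular $dN_z(z)=0$. Applying $dN_{a(q)}$ and $dN_{b(q)}$ to the respective identities in (A.1) gives the stated directions of $u$ and $v$. $\square$

## References

[1] S. Eguchi, Geometry of minimum contrast. *Hiroshima Math. J.* **22** (1992), 631–647.

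[2] Y.-H. Kim and R. J. McCann, Continuity, curvature, and the general covariance of optimal transportation. *J. Eur. Math. Soc.* **12** (2010), 1009–1040.

[3] T. Kurose, On the divergences of 1-conformally flat statistical manifolds. *Tohoku Math. J.* **46** (1994), 427–433.

[4] J. Liouville, Sur l'équation aux différences partielles $\frac{d^2\log\lambda}{du\,dv}\pm\frac{\lambda}{2a^2}=0$. *J. Math. Pures Appl.* **18** (1853), 71–72.

[5] K. Nomizu and T. Sasaki, *Affine Differential Geometry*. Cambridge University Press, 1994.

[6] S. Pal and T.-K. L. Wong, The geometry of relative arbitrage. *Math. Financ. Econ.* **10** (2016), 263–293.

[7] S. Pal and T.-K. L. Wong, Exponentially concave functions and a new information geometry. *Ann. Probab.* **46** (2018), 1070–1113. arXiv:1605.05819.

[8] Z. Tao and T.-K. L. Wong, Projections with logarithmic divergences (2021). arXiv:2105.07767.

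[9] T.-K. L. Wong, Logarithmic divergences from optimal transport and Rényi geometry. *Inf. Geom.* **1** (2018), 39–78. arXiv:1712.03610.

[10] T.-K. L. Wong and J. Yang, Logarithmic divergences: geometry and interpretation of curvature (2019). arXiv:1906.09103.

[11] T.-K. L. Wong and J. Zhang, Tsallis and Rényi deformations linked via a new $\lambda$-duality (2021). arXiv:2107.11925.
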